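\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\tr}{tr}

\title{Finiteness of Fourier-Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a projective variety with quotient singularities has only finitely many Fourier-Mukai partners if its canonical or anticanonical divisor is big. For a smooth variety, bigness on the general fibers of the Albanese map is enough. Finiteness can fail in every dimension at least three when the Iitaka dimension drops by one.
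\end{abstract}

\section{Introduction}

This paper extends the finiteness theorem of \cite{toricII}. Kawamata proved there (Theorem~5) that a $\mathbf{Q}$-factorial projective toric variety $X$ has finitely many Fourier-Mukai partners among projective varieties with quotient singularities, the derived categories being taken on the associated smooth stacks. He observed (Remark~6) that the argument rests on two properties: $K_X$ or $-K_X$ is big, and $X$ and its crepant blow-ups are Mori dream spaces. We remove the second assumption. For smooth varieties we also weaken the first one, and we show that the resulting statements are sharp with respect to the Iitaka dimension.

Finiteness was conjectured in \cite{DK} for all smooth projective varieties. It holds when $K_X$ or $-K_X$ is ample (\cite{BO}; see \cite{IO} for stacks), for surfaces (\cite{BM}, \cite{DK}), and for abelian varieties (\cite{Orlov}, \cite{Favero}). When $K_X$ or $-K_X$ is nef and big, it follows from \cite{DK} and \cite{BCHM}. In general the set of partners is countable (\cite{AT}), but Lesieutre \cite{Lesieutre} found a rational threefold for which it is infinite. So the problem is to find the range in which the conjecture is true.

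In \S 2, we prove that a big divisor descends to only finitely many crepant models of a klt pair (Theorem~\ref{models}). The proof separates the ample cones of any two models by a hyperplane taken from a fixed finite set, and needs no factorization into flops. The idea of bounding the singularities of birational models by local volumes is due to Han, Qi and Zhuang \cite{HQZ}. Closely related finiteness theorems for marked models were recently obtained by Hashizume \cite{Hashizume} in his work on the minimal model program with a big boundary. We give a direct proof of the statement that we need.

In \S 3, we prove the finiteness of Fourier-Mukai partners for every projective pair $(X,B)$ of quotient type such that $K_X+B$ or $-(K_X+B)$ is big (Theorem~\ref{main}). No nefness or finite generation is assumed. For instance, the theorem applies to all smooth varieties of general type. It also applies to the blow-up of $\mathbf{P}^3$ at any number of points of a plane, which need not be a Mori dream space (\cite{HT}).

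In \S 4, we prove the finiteness for every smooth projective variety whose canonical or anticanonical divisor is big over its Albanese variety (Theorem~\ref{irregular}). In particular the conjecture holds for all varieties of maximal Albanese dimension. Here the partners are no longer birational to each other. We use the Rouquier isomorphism, following \cite{PS}, \cite{CLP} and \cite{CL}, and the theory of Orlov and Polishchuk for abelian varieties. A related special case, that of moduli spaces of vector bundles on a curve, is studied in \cite{Zuo}.

In \S 5, we construct, for each $n \ge 3$, smooth projective $n$-folds with infinitely many partners such that $\kappa(X,K_X)=n-1$, and others such that $\kappa(X,-K_X)=n-1$ (Theorem~\ref{examples}). In the first case the general Albanese fiber is an elliptic curve.

We work over $\mathbf{C}$, and write $D(\mathcal{X})=D^b(\text{Coh}(\mathcal{X}))$. Equivalences are exact and $\mathbf{C}$-linear. As in \cite{DK} and \cite{toricII}, all partners are assumed to be projective.

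\section{Crepant models}

We begin with the birational statement which replaces the theory of Mori dream spaces. Unless otherwise stated, a valuation $v$ is the order of vanishing along a prime divisor on some normal birational model. For a $\mathbf{Q}$-Cartier divisor $D$, we denote by $v(D)$ the coefficient of this prime divisor in the pull-back of $D$. The canonical divisors of birational varieties are defined by the same rational form. Two birational maps $\phi: X \dashrightarrow Y$ and $\phi': X \dashrightarrow Y'$ are identified if $\phi' \circ \phi^{-1}$ is an isomorphism.

\begin{Thm}\label{models}
Let $(X,B)$ be a projective klt pair, where $B$ is an effective $\mathbf{Q}$-divisor, and let $L$ be a big $\mathbf{Q}$-Cartier $\mathbf{Q}$-divisor on $X$. Let $\mathcal{M}$ be the set of birational maps $X \dashrightarrow Y$ to normal projective varieties with the following property: there are a klt pair $(Y,C)$ and a $\mathbf{Q}$-Cartier $\mathbf{Q}$-divisor $L_Y$ such that
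\[
p^*(K_X+B)=q^*(K_Y+C), \qquad p^*L=q^*L_Y
\]
on a common resolution $p: W \to X$, $q: W \to Y$. Then $\mathcal{M}$ is finite.
\end{Thm}

\begin{proof}
Let $n=\dim X$. The divisors $C$ and $L_Y$ are determined by the birational map, and we simply write $Y \in \mathcal{M}$. The log discrepancy $\ld(v)$ of a valuation with respect to $(Y,C)$ is independent of $Y$. The rule $D_Y=q_*p^*D$ is a bijection between the effective divisors $D \sim_{\mathbf{Q}} L$ and the effective divisors $D_Y \sim_{\mathbf{Q}} L_Y$, and $v(D_Y)=v(D)$ for all $v$. We also have $\vol(L_Y)=\vol(L)$.

Only finitely many exceptional divisors over $X$ have log discrepancy at most $1$ (\cite{KM}~Proposition~2.36). We fix a projective log resolution $Z \to X$ on which all of them appear, and denote pull-backs by $L_Z$ and $D_Z$. Since $C$ is effective, every prime divisor on any $Y \in \mathcal{M}$ appears on $Z$.

There is a number $\alpha>0$ such that
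\begin{equation}\label{alpha}
\alpha\, v(D) \le \ld(v)
\end{equation}
for all $v$ and all effective $D \sim_{\mathbf{Q}} L$. Indeed, let $\ld_Z$ be the log discrepancy for $(Z,0)$. The crepant boundary on $Z$ has normal crossing support and coefficients at most $1-\delta$ for some $0<\delta \le 1$, hence $\ld(v) \ge \delta \ld_Z(v)$. The multiplicity of $D_Z$ at any point is at most the degree $d$ of $L_Z$ in a fixed projective embedding. Hence $(Z,\frac 1d D_Z)$ is log canonical (\cite{Lazarsfeld}~Proposition~9.5.13), and we can take $\alpha=\delta/d$.

\begin{Lem}\label{local}
There are positive integers $N$ and $a$ such that the following hold for every $\mathbf{Q}$-factorial $Y \in \mathcal{M}$.

(1) The $N$-th multiple of every Weil divisor on $Y$ is Cartier.

(2) Every closed point $y \in Y$ is the center of a valuation $v$ with $\ld(v) \le a$.
\end{Lem}

\begin{proof}
We start with a standard dimension count (cf.\ \cite{XZ2}~\S 2, \cite{HQZ}). Let $w$ be a real valuation centered at $y$ with finite log discrepancy, and let
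\[
\vol(w)=\limsup_{t \to \infty} \frac{n!}{t^n}
\dim \mathcal{O}_{Y,y}/\{f \mid w(f) \ge t\}.
\]
If $t^n\vol(w)<\vol(L)$, then for some large and divisible $m$ there is a non-zero section of $mL_Y$ whose value under $w$ is at least $mt$. By (\ref{alpha}) all the pairs $(Y,C+\alpha D_Y)$ are log canonical, so $\alpha t \le \ld(w)$. Therefore
\begin{equation}\label{volume}
\ld(w)^n \vol(w) \ge \epsilon_0, \qquad \text{where } \epsilon_0=\alpha^n\vol(L)>0.
\end{equation}

Assume first that $(Y,C)$ is, \'etale locally at $y$, the quotient of $(\mathbf{C}^n,0)$ by a finite subgroup $G \subset GL(n,\mathbf{C})$, and that $K_Y+C$ pulls back to $K_{\mathbf{C}^n}$. This is the only case used in later sections. Let $w$ be the order of vanishing at the origin of $\mathbf{C}^n$. It is a positive integral multiple of a valuation $v$, and we have $\ld(w)=n$ and $\vol(w)=1/\# G$. Thus $\ld(v) \le n$, and $\# G \le n^n/\epsilon_0$ by (\ref{volume}). By taking norms of local equations, we see that $\# G$ annihilates the local class group.

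In general, $Y$ is klt and the log discrepancies for $(Y,0)$ are at least those for $(Y,C)$. So (\ref{volume}) shows that the normalized volume of $y \in Y$ is at least $\epsilon_0$. Xu and Zhuang proved that, at an $n$-dimensional klt singularity of normalized volume at least $\epsilon_0$, every $\mathbf{Q}$-Cartier Weil divisor has index at most $n^n/\epsilon_0$ (\cite{XZ1}~Corollary~1.4). They also proved that such a point is the center of a prime divisor whose log discrepancy is bounded in terms of $n$ and $\epsilon_0$ (\cite{XZ2}~Theorem~1.3). These results give (1) and (2).
\end{proof}

For a $\mathbf{Q}$-divisor $\xi$ on $Z$, let $\xi_Y$ be its direct image on $Y$. For $\mathbf{Q}$-factorial $Y,Y' \in \mathcal{M}$ and a valuation $v$, we put
\[
\mu_{Y,Y',v}(\xi)=v(\xi_{Y'})-v(\xi_Y).
\]

\begin{Lem}\label{forms}
The functions $\mu_{Y,Y',v}$ are linear forms on $N^1(Z)_{\mathbf{Q}}$. Those with $\ld(v) \le a$ belong to a finite set $\Lambda$ which is independent of $Y$ and $Y'$.
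\end{Lem}

\begin{proof}
Let $p: W \to Z$ and $q: W \to Y$ be a common resolution. Every $p$-exceptional divisor is $q$-exceptional, hence $q^*\xi_Y-p^*\xi$ is $q$-exceptional. If $\xi \equiv 0$, then this divisor is numerically trivial over $Y$, and vanishes by the negativity lemma. So $v(\xi_Y)=v(\xi)=v(\xi_{Y'})$ in this case, and we obtain the first assertion.

We choose effective integral divisors $E_1,\dots,E_r$ on $Z$ whose classes form a basis of $N^1(Z)_{\mathbf{Q}}$. Since $L_Z$ is big, there are $m>0$ and an effective $D \sim_{\mathbf{Q}} L$ such that $mD_Z \ge E_i$ for all $i$. Taking direct images, we have $0 \le (E_i)_Y \le mD_Y$. If $\ld(v) \le a$, then
\[
0 \le v((E_i)_Y) \le m\,v(D_Y)=m\,v(D) \le ma/\alpha,
\]
and the same holds for $Y'$. By Lemma~\ref{local}~(1), these values lie in $\frac 1N \mathbf{Z}$. Thus each $\mu_{Y,Y',v}(E_i)$ belongs to the finite set $\frac 1N\mathbf{Z} \cap [-ma/\alpha,ma/\alpha]$.
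\end{proof}

For each $\mathbf{Q}$-factorial $Y \in \mathcal{M}$, we choose a very ample linear system on $Y$. Let $h_Y \in N^1(Z)_{\mathbf{Q}}$ be the class of the strict transform of a general member. We claim that $Y$ is determined by the set
\[
\{\mu \in \Lambda \mid \mu(h_Y)>0\}.
\]

Let $Y \ne Y'$. After exchanging them if necessary, we may assume that the map $Y' \dashrightarrow Y$ is not defined at a closed point $y'$. By Lemma~\ref{local}~(2), there is a valuation $v$ centered at $y'$ with $\ld(v) \le a$. Then $\mu=\mu_{Y,Y',v}$ belongs to $\Lambda$.

Let $H$ and $H'$ be general members of the chosen systems on $Y$ and $Y'$. They do not contain the centers of $v$, so $v(H)=v(H')=0$. The strict transform of $H'$ on $Y$ is effective, hence $\mu(h_{Y'}) \le 0$. On the other hand, by Zariski's main theorem, the fiber over $y'$ of a common resolution has a positive dimensional image in $Y$. So this fiber meets the pull-back of $H$. Since $H$ is general, no component of that pull-back is exceptional over $Y$ or $Y'$. Therefore the strict transform of $H$ on $Y'$ passes through $y'$, and $\mu(h_Y)>0$. This proves the claim. It follows that $\mathcal{M}$ has only finitely many $\mathbf{Q}$-factorial members.

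An arbitrary $Y \in \mathcal{M}$ has a small projective $\mathbf{Q}$-factorialization $\tilde Y \to Y$ (\cite{BCHM}~Corollary~1.4.3), and $\tilde Y \in \mathcal{M}$. We fix $\tilde Y$, with its boundary $\tilde C$. We write $L_{\tilde Y} \sim_{\mathbf{Q}} H+E$ with $H$ ample and $E$ effective, and take a rational $t>0$ such that $(\tilde Y,\tilde C+tE)$ is klt. The model $Y$ is determined by the face of $\overline{NE}(\tilde Y)$ which is contracted. Both $K_{\tilde Y}+\tilde C$ and $L_{\tilde Y}$ vanish on this face, so $K_{\tilde Y}+\tilde C+tE+\frac t2H$ is negative on its extremal rays. By the cone theorem, there are only finitely many rays with this property. Hence there are only finitely many $Y$ for each $\tilde Y$.
\end{proof}

\begin{Rem}\label{bound}
The proof is effective for smooth varieties. Let $X$ be smooth, $B=0$, and let $r$ be the Picard number of $X$. Take an effective divisor $G \sim_{\mathbf{Q}} mL$ containing $E_1,\dots,E_r$, and let $d$ be an integer which bounds its multiplicity at every point. For smooth models $Y$ with $C=0$, we can take $Z=X$, $N=1$ and $a=n$, and we have $\vert \mu(E_i) \vert \le nd$. So $\#\Lambda \le (2nd+1)^r$. These models are isomorphic to $X$ in codimension $1$, hence $h_Y$ can be chosen outside the hyperplanes defined by $\Lambda$. Since $k$ hyperplanes in $\mathbf{R}^r$ have at most $(k+1)^r$ chambers, there are at most $(2nd+1)^{r^2}$ such models.
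\end{Rem}

\section{Fourier-Mukai partners}

A pair $(X,B)$ is of \emph{quotient type} if it is \'etale locally the quotient of a smooth variety by a finite group and $K_X+B$ pulls back to the canonical divisor. Such a pair is klt and $\mathbf{Q}$-factorial. It determines a smooth Deligne-Mumford stack $\pi_X: \mathcal{X} \to X$ with trivial generic stabilizer such that $K_{\mathcal{X}}=\pi_X^*(K_X+B)$ (\cite{survey}). The case $B=0$ is that of a variety with quotient singularities. The anticanonical divisor of a $\mathbf{Q}$-factorial projective toric variety is big, so the following theorem contains the finiteness assertions of \cite{toricII}~Theorem~5 and Remark~6.

\begin{Thm}\label{main}
Let $(X,B)$ be a projective pair of quotient type such that $K_X+B$ or $-(K_X+B)$ is big. Let $(Y,C)$ be any projective pair of quotient type with an equivalence $\Phi: D(\mathcal{Y}) \to D(\mathcal{X})$ for the associated stacks. Then the kernel of $\Phi$ induces a crepant birational map $\phi: (X,B) \dashrightarrow (Y,C)$. For fixed $(X,B)$, only finitely many maps $\phi$ arise as $(Y,C)$ and $\Phi$ vary. In particular, the pairs $(Y,C)$ fall into finitely many isomorphism classes.
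\end{Thm}

\begin{proof}
By the representability theorem (\cite{equiv}, \cite{Peng}), there is an object $P \in D(\mathcal{X} \times \mathcal{Y})$, unique up to isomorphism, such that $\Phi=p_{1*}(P \otimes p_2^*(-))$. Its support surjects onto both factors, because neither $\Phi$ nor its adjoint annihilates a point sheaf. An equivalence commutes with the Serre functors $\mathsf{S}_{\mathcal{X}}$ and $\mathsf{S}_{\mathcal{Y}}$. Hence $X$ and $Y$ have the same dimension $n$, and there is an isomorphism
\[
\theta: P \otimes p_2^*\omega_{\mathcal{Y}} \to P \otimes p_1^*\omega_{\mathcal{X}}.
\]
These facts do not depend on bigness, and neither does the next lemma, which is taken from the method of \cite{DK}.

\begin{Lem}\label{det}
Let $M$ be an invertible sheaf such that $P \otimes M \cong P$. Let $T \to \mathcal{X} \times \mathcal{Y}$ be a morphism from a smooth variety whose image lies in $\Supp P$. Then the pull-back of $M$ to $T$ is torsion.
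\end{Lem}

\begin{proof}
The pull-back of some cohomology sheaf of $P$ has positive rank. We divide it by its torsion and take determinants.
\end{proof}

We prove the theorem in a relative form, which will be used in \S 4. The birationality argument is that of \cite{DK} and \cite{equiv}; see \cite{CL} for a relative version for smooth varieties. We give the details because, for pairs, we need an equality of divisors rather than a linear equivalence.

\begin{Prop}\label{relative}
Let $(X,B)$ be a projective pair of quotient type, and let $f: X \to S$ be a morphism to a projective variety. Assume that
\[
L=\epsilon(K_X+B)+f^*H
\]
is big for some $\epsilon=\pm 1$ and some ample divisor $H$ on $S$. Let $(Y,C)$ be a projective pair of quotient type with a morphism $g: Y \to S$, and let $\Phi: D(\mathcal{Y}) \to D(\mathcal{X})$ be an equivalence whose kernel $P$ is set-theoretically supported over $X \times_S Y$. Then $P$ induces a crepant birational map $\phi: (X,B) \dashrightarrow (Y,C)$ over $S$. For fixed $(X,B)$ and $f$, there are only finitely many such $\phi$.
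\end{Prop}

\begin{proof}
(1) We construct $\phi$. Write $L$ as a sum of an ample and an effective $\mathbf{Q}$-divisor. Let $E \subsetneq X$ be a closed subset containing the support of the latter and all points with non-trivial stabilizers. Let $\Sigma \subset X \times Y$ be the image of $\Supp P$.

Consider a curve in a fiber of $\Sigma \to Y$. It is contracted by $f$. A finite cover of it maps to $\mathcal{X} \times \mathcal{Y}$, so $K_X+B$ has degree $0$ on it by Lemma~\ref{det} and the isomorphism $\theta$. Hence $L$ has degree $0$, and the curve lies over $E$. Thus every point of $\Sigma$ over $X \setminus E$ is isolated in its fiber over $Y$. In particular, a component of $\Sigma$ which dominates $X$ has dimension $n$ and dominates $Y$.

For a general point $y \in Y$, the support of $\Phi(\mathcal{O}_y)$ is the fiber $\Sigma_y$, and it has an isolated point $x \notin E$. Since $\Phi(\mathcal{O}_y)$ is indecomposable, its support is $\{x\}$. This object has only scalar endomorphisms and no negative self-extensions, so it is a shift of $\mathcal{O}_x$ (\cite{Huybrechts}~Lemma~4.5).

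We take a small open subset $V \subset Y$ of such points, with trivial stabilizers, over which the cohomology sheaves of $P$ are flat. Then only one of them, say $\mathcal{H}$, is non-zero over $V$, and its fibers have length $1$. So $\mathcal{H}$ is, over $V$, an invertible sheaf on the graph of a morphism $\psi: V \to X \setminus E$. Distinct point sheaves are orthogonal, hence $\psi$ is injective. After shrinking $V$, it is an open immersion. We put $\phi=\psi^{-1}$. Its graph lies in $\Sigma$, so it is a map over $S$.

\vskip 1pc

(2) We prove that $\phi$ is crepant. Let $\mathcal{W}$ be the normalization of the closure of the graph in $\mathcal{X} \times \mathcal{Y}$, with projections $p$ and $q$. The pull-back of $\mathcal{H}$ to $\mathcal{W}$ modulo torsion is invertible in codimension $1$. Therefore $\theta$ induces an isomorphism $q^*\omega_{\mathcal{Y}} \to p^*\omega_{\mathcal{X}}$. Over $V$ it has the form $u\tau$, where $\tau$ is the identification of $n$-forms given by $\psi$, and $u$ is a unit on $V$. We claim that $u$ is constant.

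The isomorphism $\theta$ gives an isomorphism of functors $\theta_*: \Phi \mathsf{S}_{\mathcal{Y}} \to \mathsf{S}_{\mathcal{X}}\Phi$. Serre duality gives another one, $\chi$, which is characterized by
\[
\tr(\chi \circ \Phi(e))=\tr(e) \quad \text{for all } F \in D(\mathcal{Y}), \ e \in \Hom(F,\mathsf{S}_{\mathcal{Y}}F).
\]
The two differ by an automorphism of the identity functor of $D(\mathcal{Y})$. This automorphism acts on $\mathcal{O}_{\mathcal{Y}}$ by a scalar $c$. By naturality for $\mathcal{O}_{\mathcal{Y}} \to \mathcal{O}_y$, it acts on $\mathcal{O}_y$ by the same scalar for every $y \in V$. Thus $\tr(\theta_* \circ \Phi(e))=c\tr(e)$ for $F=\mathcal{O}_y$.

On objects supported at $y$, the functor $\Phi$ is the composition of $\psi_*$, a twist by an invertible sheaf, and a shift. The trace on $\text{Ext}^n(\mathcal{O}_y,\mathcal{O}_y \otimes \omega_{\mathcal{Y}})$ is the residue at $y$, which is preserved by $\psi$ and $\tau$. Hence we also have $\tr(\theta_* \circ \Phi(e))=\pm u(y)\tr(e)$. So $u(y)=\pm c$ for all $y \in V$, and the claim follows.

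Consequently $\tau$ itself extends to an isomorphism on $\mathcal{W}$. A rational $n$-form then has the same divisor as a section of $p^*\omega_{\mathcal{X}}$ and of $q^*\omega_{\mathcal{Y}}$. This means that the pull-backs of $K_X+B$ and $K_Y+C$ are equal.

\vskip 1pc

(3) By (1) and (2), the divisors $L$ and $L_Y=\epsilon(K_Y+C)+g^*H$ have the same pull-back to a common resolution. So $\phi$ belongs to the finite set $\mathcal{M}$ of Theorem~\ref{models}.
\end{proof}

The theorem is the case where $S$ is a point.
\end{proof}

\section{Irregular varieties}

In this section all varieties are smooth and projective. Let $a_X: X \to \Alb X$ be the Albanese map. A divisor $D$ is \emph{big over} $\Alb X$ if $D+a_X^*H$ is big for some ample divisor $H$. This is the same as being big on the components of a general fiber of $X \to a_X(X)$. A derived equivalence need not preserve the Albanese variety, so Proposition~\ref{relative} does not apply directly. We shall divide the partners into finitely many classes inside each of which it does.

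\begin{Thm}\label{irregular}
Let $X$ be a smooth projective variety such that $K_X$ or $-K_X$ is big over $\Alb X$. Then there are only finitely many smooth projective varieties $Y$, up to isomorphism, such that $D(Y) \cong D(X)$. In particular, this holds for every $X$ of maximal Albanese dimension.
\end{Thm}

\begin{proof}
We denote duals of abelian varieties and of homomorphisms by a hat. Let $A_X$ be the largest abelian subvariety of $\Aut^0(X)$. The induced homomorphism $\iota: A_X \to \Alb X$ has finite kernel by the theorem of Nishi and Matsumura (see \cite{Brion}). We choose $j: \Alb X \to A_X$ such that $j\iota$ is the multiplication by a positive integer $m$. The base change of $ja_X: X \to A_X$ by this multiplication is the product of $A_X$ and the fiber over $0$. Hence
\begin{equation}\label{product}
X=(A_X \times F_X)/\Gamma,
\end{equation}
where $F_X$ is a connected component of that fiber and $\Gamma \subset A_X[m]$ is its stabilizer. The group $\Gamma$ acts diagonally, by translations on the first factor, and $F_X$ is smooth.

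We put
\[
G_X=A_X \times \Pic^0(X), \qquad S_X=\Alb X/\iota(A_X),
\]
and let $c_X: X \to S_X$ be the natural map. The homomorphism
\[
\sigma: G_X \to A_X \times \hat A_X, \qquad \sigma(t,\alpha)=(t,\hat{\iota}\alpha)
\]
is surjective, and the identity component of its kernel is $R_X=\hat S_X \subset \Pic^0(X)$. For any abelian variety $A$, let $\eta$ be the isomorphism from $A \times \hat A$ to its dual given by $\eta(t,\alpha)=(\alpha,-t)$. It satisfies $\hat{\eta}=-\eta$. We put $\eta_X=\hat{\sigma}\eta\sigma: G_X \to \hat G_X$.

For $s=(t,\alpha) \in \Aut^0(X) \times \Pic^0(X)$, let $T_s$ be the autoequivalence $\alpha \otimes t_*(-)$. By a theorem of Rouquier (\cite{Rouquier}~Th\'eor\`eme~4.18; see also \cite{PS}), an equivalence $\Phi: D(Y) \to D(X)$ induces an isomorphism of algebraic groups
\[
\rho=\rho_{\Phi}: \Aut^0(Y) \times \Pic^0(Y) \to \Aut^0(X) \times \Pic^0(X)
\]
such that $\Phi T_s \cong T_{\rho(s)}\Phi$. It restricts to an isomorphism $G_Y \to G_X$ of the largest abelian subvarieties. Let $P$ be the kernel of $\Phi$.

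The first lemma is known (cf.\ \cite{CLP}, \cite{CL}).

\begin{Lem}\label{support}
Let $R \subset \Pic^0(Y)$ be an abelian subvariety such that $\rho(R) \subset \Pic^0(X)$. Let $X \to \hat R$ and $Y \to \hat R$ be the induced morphisms. Then $\Supp P \subset X \times_{\hat R} Y$ after one of them is composed with a translation.
\end{Lem}

\begin{proof}
We have $P \otimes p_2^*\beta \cong P \otimes p_1^*\rho(\beta)$ for $\beta \in R$. Let $W$ be a resolution of a component of $\Supp P$, and let $d: W \to \hat R$ be the difference of the two maps. By Lemma~\ref{det}, the image of $d^*: R \to \Pic^0(W)$ consists of torsion points. Hence $d^*=0$, and $d$ is constant. The support of $P$ is connected because $\Hom(P,P)=\mathbf{C}$. So the constant is the same for all components.
\end{proof}

The next lemma extends a result of \cite{Orlov} on abelian varieties.

\begin{Lem}\label{pairing}
We have $\hat{\rho}\eta_X\rho=\eta_Y$ on $G_Y$. In particular, $\rho(R_Y)=R_X$ and $\dim A_Y=\dim A_X$.
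\end{Lem}

\begin{proof}
Let $\mathcal{P}$ be the Poincar\'e bundle on $\Alb X \times \Pic^0(X)$. The graph of the action of $A_X$, twisted by the pull-back of $\mathcal{P}$, is a sheaf $\mathcal{K}_X$ on $G_X \times X \times X$. It is flat over $G_X$, and its fibers are the kernels of the $T_s$, which are simple sheaves. By composition we obtain two families over $G_X \times G_X$, corresponding to $T_sT_{s'}$ and $T_{s'}T_s$. By the bilinearity of $\mathcal{P}$, the first is the tensor product of the second with the invertible sheaf
\[
\mathcal{B}_X=\mathcal{P}(\iota t',\alpha) \otimes \mathcal{P}(\iota t,\alpha')^{-1}
\]
from the base, where $s=(t,\alpha)$ and $s'=(t',\alpha')$. This sheaf on $G_X \times G_X$ defines the homomorphism $\eta_X$. It is recovered as the relative Hom sheaf between the two families, and it does not change if $\mathcal{K}_X$ is twisted by an invertible sheaf from $G_X$.

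We conjugate the family $\mathcal{K}_Y$ by $\Phi$. The result is an object on $G_Y \times X \times X$ whose derived fibers are the kernels of the $T_{\rho(s)}$. So it is a sheaf flat over $G_Y$ (\cite{Huybrechts}~Lemma~3.31). Two flat families of simple sheaves over a reduced base with isomorphic fibers differ by an invertible sheaf from the base. Hence our sheaf is $\rho^*\mathcal{K}_X$ up to such a twist. Conjugation is compatible with composition, so $\mathcal{B}_Y \cong (\rho \times \rho)^*\mathcal{B}_X$. This is the first assertion.

The others follow because $R_X$ is the identity component of the kernel of $\eta_X$, and $2\dim A_X=\dim G_X-\dim R_X$.
\end{proof}

\begin{Lem}\label{invariance}
Let $\epsilon=\pm 1$. If $\epsilon K_X$ is big over $\Alb X$, then $\epsilon K_Y$ is big over $\Alb Y$.
\end{Lem}

\begin{proof}
For an ample divisor $H$ on $S_X$, put $L_X=\epsilon K_X+c_X^*H$. Its pull-back to the \'etale cover $A_X \times F_X$ is linearly equivalent to the pull-back of $L_X \vert_{F_X}$. The homomorphism $\Alb X \to A_X \times S_X$ given by $j$ and the projection is an isogeny, and $ja_X$ lifts to the map $(t,z) \mapsto mt$ on $A_X \times F_X$. It follows that $\epsilon K_X$ is big over $\Alb X$ if and only if $L_X \vert_{F_X}$ is big for some $H$. The same criterion applies to $Y$.

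We choose such an $H$. Then $\kappa(X,L_X)=\dim F_X=\dim F_Y$ by Lemma~\ref{pairing}. By Lemmas~\ref{support} and \ref{pairing}, we can identify $S_Y$ with $S_X$ so that $\Supp P$ lies in the fiber product. Put $L_Y=\epsilon K_Y+c_Y^*H$. Let $W$ be a resolution of a component of $\Supp P$ which dominates $X$, and let $T$ be a connected component of $W \times_Y (A_Y \times F_Y)$. By Lemma~\ref{det}, the pull-backs of $L_X$ and $L_Y$ to $T$ are $\mathbf{Q}$-linearly equivalent. Since $T \to X$ is surjective, the pull-back of $L_Y \vert_{F_Y}$ by $T \to F_Y$ has Iitaka dimension $\dim F_Y$. Therefore $T \to F_Y$ is surjective and $L_Y \vert_{F_Y}$ is big.
\end{proof}

Now we write $A=A_X$ and $J=A \times \hat A$. Let $U$ be the group of automorphisms $\gamma$ of $J$ such that $\hat{\gamma}\eta\gamma=\eta$.

\begin{Lem}\label{lift}
There is a subgroup $U_0 \subset U$ of finite index such that, for each $\gamma \in U_0$, some autoequivalence $\Psi$ of $D(X)$ satisfies $\sigma\rho_{\Psi}=\gamma\sigma$ on $G_X$.
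\end{Lem}

\begin{proof}
Orlov proved that $\Theta \mapsto \rho_{\Theta}$ is a surjection from $\Aut D(A)$ to $U$, and that the kernel object of every such $\Theta$ is a shifted sheaf (\cite{Orlov}). Let $U_1 \subset U$ be the subgroup of finite index which fixes each point of $\Gamma \times \{0\}$. If $\rho_{\Theta} \in U_1$, then the kernel of $\Theta$ is invariant under the diagonal action of $\Gamma$. By \cite{Ploog}~Theorem~6, the obstruction to linearizing the kernel is a homomorphism from the group of these $\Theta$ to the finite group $H^2(\Gamma,\mathbf{C}^*)$. Hence the elements $\rho_{\Theta}$ for unobstructed $\Theta$ form a subgroup $U_0$ of finite index.

Let $\gamma=\rho_{\Theta}$ for an unobstructed $\Theta$. The kernel of the autoequivalence $\Theta \boxtimes \text{id}$ of $D(A \times F_X)$ is then linearized for the diagonal action of $\Gamma$. By (\ref{product}), it descends to an autoequivalence $\Psi$ of $D(X)$, compatibly with the pull-back to $A \times F_X$ (\cite{Ploog}~Lemma~5). Let $o: A \to X$ be the orbit map of a point of $F_X$. We have $o^*\Psi \cong \Theta o^*$, and $o^*T_s \cong T_{\sigma(s)}o^*$ for $s \in G_X$. Thus
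\[
T_{\sigma\rho_{\Psi}(s)}\,o^*\Psi \cong o^*\Psi T_s \cong \Theta T_{\sigma(s)}o^* \cong T_{\gamma\sigma(s)}\,o^*\Psi.
\]
So the image of $\sigma\rho_{\Psi}-\gamma\sigma$ fixes the isomorphism class of every object in the image of $o^*$. Since $o$ is finite, these objects include $\mathcal{O}_A$ and an ample invertible sheaf, whose common stabilizer in $J$ is finite. As $G_X$ is connected, we obtain $\sigma\rho_{\Psi}=\gamma\sigma$.
\end{proof}

An abelian subvariety $i: I \to J$ is called \emph{Lagrangian} if $\hat i\eta i=0$ and $\dim I=\dim A$. The action of $U$ on these subvarieties was studied by Polishchuk \cite{Polishchuk}, where the following finiteness is a consequence of the reduction theory of arithmetic groups. We include a short proof.

\begin{Lem}\label{Lagrangian}
The group $U$ has only finitely many orbits on the set of Lagrangian subvarieties of $J$.
\end{Lem}

\begin{proof}
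By \cite{LOZ}, the automorphism group of an abelian variety has finitely many orbits on the set of its abelian subvarieties. So the Lagrangian subvarieties $I$ have finitely many isomorphism classes. The surjection $\hat i\eta: J \to \hat I$ has a connected kernel which contains $I$, hence it identifies $\hat I$ with $J/I$. By \cite{LOZ} again and Poincar\'e reducibility, there is $N>0$, independent of $I$, such that $\hat i\eta s=N$ for some $s: \hat I \to J$.

Put $b=\hat s\eta s$ and $s'=2Ns+ib$. Using $\hat b=-b$ and $\hat s\eta i=-N$, we obtain
\[
\hat i\eta s'=2N^2, \qquad \hat{s}'\eta s'=4N^2b-2N^2b-2N^2b=0.
\]
Hence $e=(i,s'): I \times \hat I \to J$ pulls back $\eta$ to $2N^2$ times the standard form of $I \times \hat I$. In particular, $e$ is an isogeny whose kernel is annihilated by $2N^2$. So there are finitely many pairs $(I,\ker e)$ up to isomorphism. If $f: I_1 \to I_2$ is an isomorphism of two such pairs, then $f \times \hat f^{-1}$ descends to an automorphism of $J$. It preserves $\eta$ and sends $I_1$ to $I_2$.
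\end{proof}

We return to the proof of the theorem. For each partner $Y$, we choose an equivalence $\Phi_Y: D(Y) \to D(X)$ and put
\[
Q_Y=\rho_{\Phi_Y}(\Pic^0(Y)) \subset G_X.
\]
By Lemma~\ref{pairing}, $Q_Y$ contains $R_X$, is isotropic for $\eta_X$, and has dimension $\dim R_X+\dim A$. Thus $\sigma(Q_Y)$ is Lagrangian, and $Q_Y$ is the identity component of its inverse image. By Lemmas~\ref{lift} and \ref{Lagrangian}, after composing each $\Phi_Y$ with an autoequivalence of $D(X)$, we may assume that the $Q_Y$ belong to a finite set.

We fix $Y$, and consider the partners $Y'$ with $Q_{Y'}=Q_Y$. The Rouquier isomorphism of $\Phi_Y^{-1}\Phi_{Y'}$ sends $\Pic^0(Y')$ onto $\Pic^0(Y)$. By Lemma~\ref{support}, the kernel of this equivalence is supported on a fiber product $Y \times_{\Alb Y} Y'$. By Lemma~\ref{invariance}, Proposition~\ref{relative} applies to $a_Y: Y \to \Alb Y$. Hence there are only finitely many such $Y'$, and the theorem is proved.
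\end{proof}

\section{Examples}

We show that bigness cannot be replaced by the next weaker condition on the Iitaka dimension. The restriction $n \ge 3$ below is necessary by \cite{BM} and \cite{DK}. As in \cite{Lesieutre}, we move the center of a blow-up by an infinite group generated by flops. To keep the Iitaka dimension large, we place the center in a vertical divisor of an elliptic fibration.

\begin{Thm}\label{examples}
For every $n \ge 3$, there is a smooth projective variety $X$ of dimension $n$, of each of the following types, which has infinitely many pairwise non-isomorphic smooth projective Fourier-Mukai partners.

(1) $\kappa(X,K_X)=n-1$, and the general fiber of the Albanese map is an elliptic curve.

(2) $\kappa(X,-K_X)=n-1$.
\end{Thm}

\begin{proof}
We take a surface $T$ with a very ample divisor $H$, a variety $V$ of dimension $n-3$, and a sign $\epsilon$ as follows. In case (1), $T$ and $V$ are products of curves of genus $2$, and $\epsilon=1$. In case (2), $T=\mathbf{P}^2$, $H$ is a line, $V=\mathbf{P}^{n-3}$, and $\epsilon=-1$. We use the same letters for divisors and their pull-backs.

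Let $M \subset \mathbf{P}^1 \times \mathbf{P}^1 \times T$ be a general member of $\vert 2h_1+2h_2+H \vert$, where $h_1$ and $h_2$ are the point classes of the two lines. The projection $\pi: M \to T$ is an elliptic fibration, and $K_M=\pi^*(K_T+H)$. In the coordinates of the first line, the equation of $M$ is
\[
ax^2+2bxy+cy^2=0,
\]
where $a,b,c$ are general sections of $2h_2+H$ on $\mathbf{P}^1 \times T$. They vanish transversally on a non-empty finite set. The Stein factorization of $M \to \mathbf{P}^1 \times T$ passes through the double cover $\bar M_1=\{w^2=b^2-ac\}$. The morphism $M \to \bar M_1$ contracts the lines over that finite set to ordinary double points, and is an isomorphism elsewhere. The involution of $\bar M_1$ induces a birational involution $\sigma_1$ of $M$ over $T$. We define $\bar M_2$ and $\sigma_2$ symmetrically.

Let $T^0 \subset T$ be the complement of the images of all the contracted lines. Over $T^0$ both involutions are biregular. The divisor $\{y=0\}$ of $M$ maps birationally to $\{a=0\}$, so over $T^0$ we have
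\[
\sigma_1^*h_1 \sim -h_1+2h_2+H, \qquad \sigma_1^*h_2 \sim h_2,
\]
and similarly for $\sigma_2$.

Let $\Delta \in \vert H \vert$ be general. Then $\Delta \subset T^0$, and $\pi^{-1}(\Delta)$ is a smooth surface. Let $C_0$ be a smooth hyperplane section of this surface. We define $C_1=\sigma_1(C_0)$, $C_2=\sigma_2(C_1)$, $C_3=\sigma_1(C_2)$, and so on. The degrees of $h_1$ and $h_2$ on $C_k$ are, up to order, consecutive terms $d_k,d_{k+1}$ of a sequence satisfying
\[
d_{k+2}-2d_{k+1}+d_k=(H \cdot C_0)>0.
\]
Hence, for $h=h_1+h_2$, we have
\begin{equation}\label{growth}
\lim_{k \to \infty}(h \cdot C_k)=\infty.
\end{equation}

Let $M_k$ be the blow-up of $M$ along $C_k$. If $C_{k+1}=\sigma_i(C_k)$, then the blow-ups of $\bar M_i$ along the images of $C_k$ and $C_{k+1}$ are isomorphic. So $M_k$ and $M_{k+1}$ are projective small resolutions of the same nodal threefold. Projective crepant resolutions of a projective threefold with terminal singularities are derived equivalent (\cite{Bridgeland}~Theorem~1.1). Therefore all the varieties $X_k=M_k \times V$ are derived equivalent.

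Put $S=T \times V$. Let $f: X_k \to S$ be the projection, and let $E$ be the exceptional divisor of $X_k \to M \times V$. We have
\[
K_{X_k}=f^*(K_S+H)+E.
\]
In case (1), $K_S+H$ is ample, so $f$ is the map given by $\vert mK_{X_k} \vert$ for large $m$. By the Lefschetz theorem, $\Alb X_k=\Alb S$. Since $S$ is embedded in its Albanese variety, the Albanese fibers of $X_k$ are the fibers of $f$. In case (2), the order of a section from $S$ along $E$ equals its order along $\Delta \times V$. So the sections of $-mK_{X_k}$ are the sections of $\mathcal{O}_S(2m,(n-2)m)$ which vanish to order at least $m$ along $\Delta \times V$. The moving part of $\vert -mK_{X_k} \vert$ is thus $f^*\vert \mathcal{O}_S(m,(n-2)m) \vert$. In both cases $\kappa(X_k,\epsilon K_{X_k})=n-1$, and $f$ is determined by $X_k$.

It remains to distinguish the $X_k$. Since $C_k \times V$ is finite over $S$, the curves which are contracted by $f$ and on which $K_{X_k}$ is negative are exactly the fibers of $E \to C_k \times V$. Therefore an isomorphism $X_k \cong X_l$ descends to an automorphism $g$ of $M \times V$ with $g(C_k \times V)=C_l \times V$, and $g$ covers an automorphism $\bar g$ of $S$. We write $\pi$ also for the map $M \times V \to S$.

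We claim that $g^*h \equiv h$. By the Lefschetz theorem and the K\"unneth formula, $N^1(M \times V)_{\mathbf{Q}}$ is spanned by $h_1$, $h_2$ and classes from $S$. The lines contracted to $\bar M_1$ and $\bar M_2$ show that $h_1$ and $h_2$ span the nef cone over $S$. Both have degree $2$ on a general fiber. Hence $g^*h \equiv h+\pi^*\delta$ for a class $\delta$ on $S$. The automorphism $\bar g$ preserves the classes of $K_S$ and $K_S+H$, so it preserves that of $H$. Since $\pi_*(h^2)=2H$, we obtain
\[
2H \equiv \pi_*((g^*h)^2) \equiv 2H+8\delta,
\]
and the claim follows.

Consequently the number
\[
(h \cdot (\epsilon K_{M \times V})^{n-3} \cdot (C_k \times V))=(h \cdot C_k)\,(\epsilon K_V)^{n-3}
\]
depends only on the isomorphism class of $X_k$. Since $\epsilon K_V$ is ample, it tends to infinity by (\ref{growth}). So the $X_k$ represent infinitely many isomorphism classes.
\end{proof}

\begin{thebibliography}{99}

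\bibitem{AT}
M. Anel and B. To\"en, \emph{D\'enombrabilit\'e des classes d'\'equivalences d\'eriv\'ees de vari\'et\'es alg\'ebriques}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem{BCHM}
C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{BO}
A. Bondal and D. Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001).

\bibitem{Bridgeland}
T. Bridgeland, \emph{Flops and derived categories}, Invent. Math. \textbf{147} (2002).

\bibitem{BM}
T. Bridgeland and A. Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. \textbf{236} (2001).

\bibitem{Brion}
M. Brion, \emph{Some basic results on actions of nonaffine algebraic groups}, in Symmetry and spaces, Progr. Math. \textbf{278}, Birkh\"auser, 2010.

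\bibitem{CL}
F. Caucci and L. Lombardi, \emph{Irregular fibrations of derived equivalent varieties}, arXiv:2207.14081.

\bibitem{CLP}
F. Caucci, L. Lombardi and G. Pareschi, \emph{Derived invariance of the Albanese relative canonical ring}, arXiv:2206.10739.

\bibitem{Favero}
D. Favero, \emph{Reconstruction and finiteness results for Fourier-Mukai partners}, arXiv:0712.0201.

\bibitem{HQZ}
J. Han, L. Qi and Z. Zhuang, \emph{Boundedness in general type MMP}, arXiv:2506.20183.

\bibitem{Hashizume}
K. Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem{HT}
B. Hassett and Y. Tschinkel, \emph{Universal torsors and Cox rings}, in Arithmetic of higher-dimensional algebraic varieties, Progr. Math. \textbf{226}, Birkh\"auser, 2004.

\bibitem{Huybrechts}
D. Huybrechts, \emph{Fourier-Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

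\bibitem{IO}
D. Ito and N. Olander, \emph{Bondal--Orlov reconstruction for tame stacks with trivial generic stabilizer}, arXiv:2609.28867.

\bibitem{DK}
Y. Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002).

\bibitem{equiv}
Y. Kawamata, \emph{Equivalences of derived categories of sheaves on smooth stacks}, Amer. J. Math. \textbf{126} (2004).

\bibitem{toricII}
Y. Kawamata, \emph{Derived categories of toric varieties II}, arXiv:1201.3460.

\bibitem{survey}
Y. Kawamata, \emph{Birational geometry and derived categories}, arXiv:1710.07370.

\bibitem{KM}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{Lazarsfeld}
R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{LOZ}
H. W. Lenstra, F. Oort and Yu. G. Zarhin, \emph{Abelian subvarieties}, J. Algebra \textbf{180} (1996).

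\bibitem{Lesieutre}
J. Lesieutre, \emph{Derived-equivalent rational threefolds}, Int. Math. Res. Not. (2015).

\bibitem{Orlov}
D. Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. \textbf{66} (2002).

\bibitem{Peng}
F. Peng, \emph{Equivalences of derived categories of sheaves on tame stacks}, preprint, 2024.

\bibitem{Ploog}
D. Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. \textbf{216} (2007).

\bibitem{Polishchuk}
A. Polishchuk, \emph{Phases of Lagrangian-invariant objects on abelian varieties}, Kyoto J. Math. \textbf{54} (2014).

\bibitem{PS}
M. Popa and C. Schnell, \emph{Derived invariance of the number of holomorphic $1$-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

\bibitem{Rouquier}
R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu \textbf{10} (2011).

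\bibitem{XZ1}
C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021).

\bibitem{XZ2}
C. Xu and Z. Zhuang, \emph{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.

\bibitem{Zuo}
H. Zuo, \emph{Fourier-Mukai partners and autoequivalences of moduli spaces of vector bundles}, arXiv:2609.30435.

\end{thebibliography}

\end{document}
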